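\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}
\newtheorem{fact}{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ra}{\rightarrow}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Frob}{\operatorname{Frob}}

\begin{document}
\title{Torsion Points on CM Abelian Varieties Over Number Fields of Odd Degree}
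\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourdon, Clark and Stankewicz classified the torsion subgroups of CM elliptic curves over number fields of odd degree and bounded them absolutely in prime degree. We treat both problems in every dimension $g$. A finite commutative group $H$ of odd order is the odd part of the torsion subgroup of a $g$-dimensional CM abelian variety over some number field of odd degree if and only if
\[ \sum_{\ell} 2^{v_2(\ell-1)} \dim_{\F_\ell} H[\ell] \leq 2g. \]
The $2$-primary part of such a torsion subgroup has order at most $4^g$, and this is best possible. For fixed $g$ and odd $d$, the torsion in degree $dp$ is bounded independently of the prime $p$. The same holds for every $d$ over real number fields.
\end{abstract}

\maketitle
\tableofcontents

\noindent
Number fields are subfields of $\OQ \subset \C$, and we fix an embedding $\OQ \hookrightarrow \OQ_\ell$ for each prime $\ell$. We write $\G_F = \Gal(\OQ/F)$, and $\chi_\ell$ is the $\ell$-adic cyclotomic character. The valuation $v_2$ on $\OQ_2$ satisfies $v_2(2) = 1$. For an odd prime $\ell$, we let $n_\ell$ be the largest power of $2$ dividing $\ell-1$. A number field is \textbf{real} if it has a real place. For an abelian variety $A_{/F}$, $\End A$ is the geometric endomorphism ring, and the \textbf{endomorphism field} $F'$ is the least extension of $F$ over which all of $\End A$ is defined. We say that $A$ has \textbf{complex multiplication (CM)} if $\End A \otimes \Q$ contains an \'etale $\Q$-algebra of degree $2 \dim A$. We do not require $A$ to be simple or principally polarized.

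\section{Introduction}

\subsection{Motivation}

Over a number field of odd degree, a CM elliptic curve has very little torsion. Completing work of Aoki \cite{Aoki95}, Bourdon, Clark and Stankewicz proved the following.

\begin{thm}[Bourdon-Clark-Stankewicz \cite{BCS}]
\label{BCSTHM} \mbox{} \\
a) The torsion subgroups of CM elliptic curves over number fields of odd degree are the groups of order dividing $4$, the groups $\Z/\ell^n\Z$ for primes $\ell \equiv 3 \pmod 8$, and the groups $\Z/2\ell^n\Z$ for primes $\ell \equiv 3 \pmod 4$. \\
b) For fixed odd $d$, the torsion of CM elliptic curves over number fields of degree $dp$ is bounded independently of the prime $p$. \\
c) In prime degree $p \geq 7$, only the six groups that occur over $\Q$ arise.
\end{thm}

The one-dimensional theory has since gone much further. Bourdon and Pollack found the odd degrees in which each group of part a) occurs \cite{BP}. Prime power degrees are studied in \cite{BCP}, degree $2p$ in \cite{BC}, and arbitrary degrees in \cite{Clark} and its sequel.

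Less is known for a CM abelian variety $A_{/F}$ of dimension $g \geq 2$. Let $N$ be the exponent of $A(F)[\tors]$. Silverberg bounded $N$ in terms of $g$ and $[F:\Q]$ \cite{Silverberg88}. Aoki related torsion points to roots of unity for a large class of such varieties, including geometrically simple ones over real fields \cite{Aoki95}, \cite{Aoki06}. Gaudron and R\'emond \cite{GR} proved that when $F' = F$,
\begin{equation}
\label{GREQ}
\varphi(N) \ \Big| \ \frac{w_A}{2} [F:\Q],
\end{equation}
where $w_A$ is the number of roots of unity in the center of $\End A$. From this Clark, Milosevic and Pollack deduced that $\varphi(N) \mid c(g)[F:\Q]$ in general, and that the torsion is bounded outside a set of degrees of arbitrarily small upper density \cite{CMP}.

These results do restrict the torsion in odd degree, but we know of no earlier classification for any $g \geq 2$. Moreover the divisibility $\varphi(N) \mid c(g)p$ allows $N$ to grow with $p$, so it does not give a bound in prime degree.

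\subsection{The Main Results of the Paper}

For a finite commutative group $T$, put $r_\ell(T) = \dim_{\F_\ell} T[\ell]$ and
\[ r(T) = \sum_{\ell > 2} r_\ell(T), \qquad s(T) = \sum_{\ell > 2} n_\ell \, r_\ell(T), \qquad a(T) = v_2(\# T). \]
The \textbf{odd part} of $T$ is its subgroup of elements of odd order. Our first result determines, in every dimension, the odd parts that occur in odd degree.

\begin{thm}[Odd Degree Theorem in Dimension $g$]
\label{ODDTHM}
Let $g \in \Z^+$. \\
a) Let $F$ be a number field of odd degree, let $A_{/F}$ be a CM abelian variety of dimension $g$, and let $T = A(F)[\tors]$. Then
\[ s(T) \leq 2g, \qquad a(T) \leq 2g, \qquad s(T) + a(T) \leq 3g. \]
b) Let $H$ be a finite commutative group of odd order with $s(H) \leq 2g$. Then there are $F$ and $A$ as in part a) such that the odd part of $T$ is isomorphic to $H$ and
\[ a(T) \geq 2g - s(H) + r(H). \]
\end{thm}

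Taking $H$ trivial and $H = (\Z/3\Z)^g$ shows that each inequality in part a) is attained for every $g$. For $g = 1$, the three inequalities say exactly that $T$ embeds in a group listed in Theorem \ref{BCSTHM}a). For $g = 2$, the odd parts are the groups $\Z/\ell^n\Z$ with $\ell \equiv 5 \pmod 8$ and the groups $\Z/\ell_1^{m}\Z \oplus \Z/\ell_2^{n}\Z$ with $\ell_1 \equiv \ell_2 \equiv 3 \pmod 4$. Here $m,n \geq 0$, and $\ell_1 = \ell_2$ is allowed. Applying the theorem to cyclic groups gives the following.

\begin{cor}
An odd positive integer $N$ is the order of a rational point on some $g$-dimensional CM abelian variety over a number field of odd degree iff $\sum_{\ell \mid N} n_\ell \leq 2g$. A prime $\ell$ is such an order iff $\ell \not\equiv 1 \pmod{2^{\lfloor \log_2 g \rfloor + 2}}$.
\end{cor}

Our second result extends Theorem \ref{BCSTHM}b). Its hypothesis holds whenever $F$ is real.

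\begin{thm}[Shifted Prime Degree Theorem in Dimension $g$]
\label{PRIMETHM}
For $g,d \in \Z^+$ there are constants $C(g,d)$ and $P(g,d)$ with the following property. Let $p$ be a prime, let $F$ be a number field of degree $dp$, and let $A_{/F}$ be a CM abelian variety of dimension $g$. Suppose that $d$ is odd or that $F$ contains no CM field. Then: \\
a) We have $\# A(F)[\tors] \leq C(g,d)$. \\
b) If $p \geq P(g,d)$, the exponent $N$ of $A(F)[\tors]$ satisfies $\varphi(N) \mid d \, [F':F]$.
\end{thm}

For $g = d = 1$, part b) gives $\varphi(N) \mid 2$. With Theorem \ref{ODDTHM}a) this recovers Theorem \ref{BCSTHM}c) for large $p$. The proof uses a finiteness theorem of Orr and Skorobogatov \cite{OS}, which rests on work of Tsimerman \cite{Tsimerman}, and we do not compute the constants.

It is also shown in \cite{BCS} that CM elliptic curves have bounded torsion in degree $p^2$. By the next result, Schinzel's Hypothesis H implies that this fails already for surfaces.

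\begin{prop}
\label{SQUAREPROP}
Let $p \equiv 1 \pmod 4$ be a prime such that $2p+1$ is prime. Then some CM abelian surface over a number field of degree $p^2$ has a rational point of order $2p+1$.
\end{prop}

Our results stop short of a complete list of groups for $g \geq 2$. We bound the order of the $2$-primary part optimally, but we do not determine its possible isomorphism types. We also leave open the following two questions, both of which have a positive answer for $g = 1$.

\begin{ques}
a) In Theorem \ref{ODDTHM}a), is $a(T) \leq 2g - s(T) + r(T)$? \\
b) For fixed $g$ and all large primes $p$, does every torsion subgroup of a $g$-dimensional CM abelian variety in degree $p$ occur in the same dimension over $\Q$?
\end{ques}

\subsection{The Contents of the Paper}

In \S 2 we recall the Hecke characters of a CM abelian variety. After an extension of odd degree, we decompose the Tate modules into representations induced from Hecke characters.

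In \S 3 we bound the contribution of each Galois orbit of summands to the torsion. The main point is that a summand contributing odd torsion carries a character $\eta$ of finite order. If $\eta$ has small order, then a point of order $\ell$ forces the summand to have large dimension. If $\eta$ has large order, then few conjugates of the summand can contribute a point of order $\ell$. The two effects balance exactly.

In \S 4 we prove Theorem \ref{ODDTHM}. The examples have CM by the subfield of $\Q(\zeta_\ell)$ of degree $n_\ell$, and we obtain them by descent to the fixed field of a Sylow $2$-subgroup of $\G_\Q$. Theorem \ref{PRIMETHM} and Proposition \ref{SQUAREPROP} are proved in \S 5.

\section{Hecke Characters and Complex Conjugation}

\subsection{Basics on CM Abelian Varieties}

A \textbf{Hecke character} of a number field $L$ will mean an algebraic one. Thus it is a homomorphism $\psi$ from the ideals prime to some modulus $\mathfrak{m}$ to $\OQ^\times$ such that $\psi((\alpha)) = \prod_{\phi: L \hookrightarrow \OQ} \phi(\alpha)^{m_\phi}$ for all totally positive $\alpha \equiv 1 \pmod{\mathfrak{m}}$. The family of integers $(m_\phi)$ is the \textbf{infinity type}. We identify characters that agree at almost all primes.

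The values of $\psi$ lie in a number field. For each $\ell$ there is a continuous character $\psi_\ell: \G_L \ra \OQ_\ell^\times$ with $\psi_\ell(\Frob_\pp) = \psi(\pp)$ for almost all $\pp$. If the infinity type is zero, then $\psi$ has finite order and $\psi_\ell$ does not depend on $\ell$, so we drop the subscript.

There are two commuting Galois actions. For $\gamma \in \G_\Q$, the character $\gamma\psi$ is obtained by applying $\gamma$ to the values. We write $\overline{\psi}$ when $\gamma$ is complex conjugation. If $\sigma \in \G_\Q$ preserves $L$, we put $\psi^\sigma(\fa) = \psi(\sigma\fa)$, so that $\psi^\sigma_\ell(\tau) = \psi_\ell(\sigma\tau\sigma^{-1})$.

\begin{fact}
\label{FACT1}
Let $A_{/F}$ be a CM abelian variety, and put $V_\ell = T_\ell A \otimes_{\Z_\ell} \OQ_\ell$. \\
a) The extension $F'/F$ is Galois, and $F' \subset F(A[3])$. \\
b) There is a finite set $X$ of Hecke characters of $F'$ such that, for every $\ell$, the $\G_{F'}$-module $V_\ell$ is a direct sum of the $\xi_\ell$ for $\xi \in X$, each with positive multiplicity. The set $X$ is stable under $\xi \mapsto \gamma\xi$ for $\gamma \in \G_\Q$ and under $\xi \mapsto \xi^\sigma$ for $\sigma \in \G_F$. \\
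c) Each $\xi \in X$ comes from a simple factor $B$ of $A_{/F'}$ and takes values in a CM field $K \cong \End B \otimes \Q$. The product $\xi\overline{\xi}$ is the absolute norm. The infinity type of $\xi$ is pulled back from the indicator function of a CM type on the reflex field of $B$. This is a CM field contained in both $F'$ and the Galois closure of $K$. \\
d) Distinct elements of $X$ have distinct infinity types.
\end{fact}

Part a) is in \cite{Silverberg92}. For b) and c) see \cite[\S 7]{ST} and \cite[\S 19]{Shimura}. For d), note that two characters with the same infinity type agree on an open subgroup of $\G_{F'}$. By Faltings' theorem \cite{Faltings}, that subgroup has the same commutant in $\End V_\ell$ as $\G_{F'}$, so the characters are equal.

\begin{lemma}
\label{CLEMMA}
Suppose $F$ contains no CM field. Then some $c \in \G_F$ acts as complex conjugation on every CM field, and if $F$ is real we may take $c^2 = 1$. For any such $c$ and all $\xi \in X$ we have $\xi^c = \overline{\xi} \neq \xi$.
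\end{lemma}
\begin{proof}
The compositum of all CM fields is Galois over $\Q$, and each number field inside it is CM or totally real. Its intersection with $F$ is therefore totally real, so its complex conjugation lifts to $\G_F$. If $F$ is real, take a complex conjugation at a real place. By Fact \ref{FACT1}c), the infinity types of $\xi^c$ and $\overline{\xi}$ are both complementary to that of $\xi$. Now apply Fact \ref{FACT1}d).
\end{proof}

\subsection{Real Cyclotomy}

The next result is a form of Aoki's theorem \cite{Aoki95}, \cite{Aoki06}; see also \cite[\S 4]{BCS}. We prove it in the generality we need.

\begin{lemma}[Real Cyclotomy]
\label{CYCLEMMA}
Suppose $F$ contains no CM field, and let $A_{/F}$ be a CM abelian variety. If $A(F')$ has a point of order $N$, then $\zeta_N \in F'$.
\end{lemma}
\begin{proof}
Let $\tau \in \G_{F'}$. Since $\xi_\ell \xi^c_\ell = \chi_\ell$ for all $\xi \in X$, the element $\tau c \tau c^{-1} \in \G_{F'}$ acts on each $T_\ell A$ as the scalar $\chi_\ell(\tau)$. It fixes a point of order $N$, so the mod $N$ cyclotomic character is trivial on $\tau$.
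\end{proof}

\subsection{Induced Systems}

Let $F \subset L \subset F'$, and let $\psi$ be a Hecke character of $L$. The \textbf{induced system} $W = \Ind_L^F \psi$ is the family of representations $W_\ell = \Ind_{\G_L}^{\G_F} \psi_\ell$. These are semisimple, and their Frobenius traces lie in $\OQ$ and do not depend on $\ell$. So two direct sums of induced systems that are isomorphic for one $\ell$ are isomorphic for all $\ell$. The rule $\gamma W = \Ind_L^F \gamma\psi$ applies $\gamma$ to the traces. It defines an action of $\G_\Q$ on isomorphism classes of induced systems, with open stabilizers.

\begin{lemma}
\label{DECOMPLEMMA}
Suppose $[F':F]$ is a power of $2$. Then there are induced systems $W^{(1)},\ldots,W^{(h)}$ such that each $W^{(j)}_2$ is irreducible and $V_\ell \cong \bigoplus_j W^{(j)}_\ell$ for every $\ell$. Counted with multiplicity, the $W^{(j)}$ form a union of $\G_\Q$-orbits.
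\end{lemma}
\begin{proof}
The representation $V_2$ is semisimple. Write an irreducible summand as $\Ind_{\G_L}^{\G_F} R$ with $L \subset F'$ as large as possible, and let $G$ be the image of $\G_L$ in $\GL(R)$. By Clifford's theorem and the maximality of $L$, every commutative normal subgroup of $G$ containing the image of $\G_{F'}$ consists of scalars. In particular the image of $\G_{F'}$ lies in the center $Z$ of $G$, so $G/Z$ is a finite $2$-group. If it were nontrivial, a lift of a nontrivial central element would generate, together with $Z$, a nonscalar commutative normal subgroup. So $G = Z$, and $R$ is a character. It restricts on $\G_{F'}$ to some $\xi_2$. It is therefore locally algebraic, and so $R = \psi_2$ for a Hecke character $\psi$ of $L$ \cite[Ch. III]{Serre}.

This decomposes $V_2$, and comparing traces decomposes every $V_\ell$. The traces on $V_\ell$ are rational, so $V_2 \cong \bigoplus_j (\gamma W^{(j)})_2$ for each $\gamma \in \G_\Q$. As $V_2$ has length $h$, the $\gamma W^{(j)}$ are a rearrangement of the $W^{(j)}$.
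\end{proof}

\section{Restrictions on the Torsion Subgroup}

Throughout this section $[F:\Q]$ is odd, $A_{/F}$ is a CM abelian variety, and $[F':F]$ is a power of $2$. We fix $c \in \G_F$ of order $2$ as in Lemma \ref{CLEMMA}. We let $W = \Ind_L^F \psi$ be one of the systems of Lemma \ref{DECOMPLEMMA}, and $\WW$ is its $\G_\Q$-orbit. Put $\xi = \psi \circ N_{F'/L} \in X$. We call $W$ \textbf{regular} if $\G_L$ is the full stabilizer of $\xi$ in $\G_F$. This condition is unchanged when $\psi$ is replaced by $\gamma\psi$.

\subsection{Measuring the Contribution of a Summand}

For an odd prime $\ell$, let $r_\ell(W)$ be the multiplicity of the trivial representation in the reduction of $W_\ell$. The representation induced from the reduction of $\psi_\ell$ is semisimple, because its restriction to $\G_{F'}$ is semisimple and $\ell \nmid [F':F]$. By Frobenius reciprocity,
\begin{equation}
\label{REQ}
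r_\ell(W) = \begin{cases} 1 & \text{if $\psi_\ell$ has trivial reduction,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

At the prime $2$ we must keep track of lattices. Fix a finite extension $k/\Q_2$ containing the values of $(\gamma\psi)_2$ for all $\gamma$ and all $\psi$ occurring in Lemma \ref{DECOMPLEMMA}. Choose it so that its residue field has at least three elements, and let $\OO$ be its ring of integers. We regard all $2$-adic representations as defined over $k$, and we normalize lengths so that $\OO/x\OO$ has length $v_2(x)$. For a representation $U$ of a closed subgroup $G \subset \G_F$, put
\[ f(G,U) = \sup_\Lambda \operatorname{length} \, (U/\Lambda)^G, \]
where $\Lambda$ runs over the $G$-stable $\OO$-lattices in $U$. We write $f(W) = f(\G_F,W_2)$.

\begin{lemma}
\label{FLEMMA} \mbox{} \\
a) We have $f(G,U \oplus U') \leq f(G,U) + f(G,U')$. \\
b) If $G_1 \subset G$, then $f(G,U) \leq f(G_1,U)$. \\
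c) If $x$ lies in the augmentation ideal of $\OO[G]$, then $f(G,U) \leq v_2(\det(x \mid U))$. \\
d) If $F \subset M \subset F'$, then $f(\G_F, \Ind_{\G_M}^{\G_F} U) \leq [M:F] \, f(\G_M,U)$.
\end{lemma}
\begin{proof}
For a), intersect $\Lambda$ with $U$, project it to $U'$, and use the left exactness of invariants. Part b) is clear. For c), we may assume $\det x \neq 0$, and then $(U/\Lambda)^G \subset x^{-1}\Lambda/\Lambda$. For d), the extension $M/F$ is a tower of quadratic extensions, so it suffices to treat one quadratic step. There the induced representation restricts to the sum of $U$ and a conjugate of $U$, and we apply b) and a).
\end{proof}

We define $\dim \WW$, $r_\ell(\WW)$ and $f(\WW)$ by summing over the orbit, and we put $s(\WW) = \sum_{\ell > 2} n_\ell \, r_\ell(\WW)$. Let $T = A(F)[\tors]$. The $2$-primary part of $T$ is the group of $\G_F$-invariants of $(T_2A \otimes \Q_2)/T_2A$. So the Brauer-Nesbitt theorem and Lemma \ref{FLEMMA}a) give
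\begin{equation}
\label{SUMEQ}
s(T) \leq \sum_\WW s(\WW), \qquad a(T) \leq \sum_\WW f(\WW), \qquad 2 \dim A = \sum_\WW \dim \WW,
\end{equation}
where the orbits are counted with multiplicity.

\subsection{Irregular Summands}

\begin{prop}
\label{IRREGPROP}
If $W$ is not regular, then $s(\WW) = 0$ and $f(\WW) \leq \dim \WW$.
\end{prop}
\begin{proof}
A proper subgroup of a finite $2$-group is properly contained in its normalizer. So there is $\sigma \in \G_F \setminus \G_L$ that normalizes $\G_L$ and fixes $\xi$. Then $\psi^\sigma/\psi$ is a character of the $2$-group $\Gal(F'/L)$. It is nontrivial by Mackey's irreducibility criterion, so it takes the value $-1$ at some $\tau \in \G_L$. Thus
\[ \psi_\ell(\sigma\tau\sigma^{-1}\tau^{-1}) = -1 \]
for every $\ell$. By (\ref{REQ}) we have $r_\ell(W) = 0$ for all odd $\ell$. Lemma \ref{FLEMMA}c) gives $f(\G_L,\psi_2) \leq 1$, so $f(W) \leq \dim W$ by Lemma \ref{FLEMMA}d). The same applies to each $\gamma W$.
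\end{proof}

\subsection{Regular Summands: Points of Odd Order}

For the rest of this section $W$ is regular. Let $Y \subset X$ be the $\G_F$-orbit of $\xi$. Then $W_\ell$ is a direct sum of $\G_{F'}$-eigenlines, one for each $y \in Y$, and $\G_F$ permutes these lines. By Lemma \ref{CLEMMA}, $c$ acts on $Y$ as the involution $y \mapsto \overline{y}$. This involution has no fixed points and commutes with $\G_F$.

The stabilizer of the pair $\{y,\overline{y}\}$ acts by monomial matrices on the plane spanned by the two corresponding lines. Let $\mu_{y,\ell}(\tau)$ be the product of the two nonzero entries of the matrix of $\tau$. Then $\mu_{y,\ell}$ is a character, $\mu_{y,\ell}(c) = 1$, and $\mu_{y,\ell} = y_\ell\overline{y}_\ell = \chi_\ell$ on $\G_{F'}$. If $\tau$ interchanges the two lines, then on this plane
\begin{equation}
\label{DETEQ}
\det(\tau - 1) = 1 - \mu_{y,\ell}(\tau).
\end{equation}

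Let $\G_{L^+} = \langle \G_L, c \rangle$ be the stabilizer of $\{\xi,\overline{\xi}\}$. Put $m = [L^+:F]$, so that $\dim W = 2m$. Evaluating at Frobenius elements shows that $\mu_{\xi,\ell}$ is the $\ell$-adic character attached to the Hecke character $\fa \mapsto \psi(\fa\OO_L)$ of $L^+$. Hence
\begin{equation}
\label{ETAEQ}
\mu_{\xi,\ell} = \chi_\ell \, \eta,
\end{equation}
where $\eta$ is a character of $\Gal(F'/L^+)$ that does not depend on $\ell$. Its order $w$ is a power of $2$, and $w \geq 2$ because $\eta(c) = -1$. Replacing $\psi$ by $\gamma\psi$ leaves $L^+$ unchanged and replaces $\eta$ by $\gamma\eta$. Let $\epsilon: \G_{L^+} \ra \{\pm 1\}$ be the character giving the action on $\zeta_4$.

The divisibility (\ref{DIVEQ}) below is an analogue of (\ref{GREQ}) for a single summand. The count (\ref{COUNTEQ}) then cancels the factor coming from roots of unity.

\begin{prop}
\label{ODDPROP} \mbox{} \\
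a) We have $s(\WW) \leq \dim \WW$. \\
b) If $\eta = \epsilon$, then $s(\WW) \leq \frac{1}{2} \dim \WW$.
\end{prop}
\begin{proof}
Let $S$ be a finite nonempty set of odd primes $\ell$ with $r_\ell(\WW) > 0$. It suffices to prove the bounds for the sum over $S$. For $\ell \in S$, let $\Sigma_\ell$ be the set of $\gamma \in \G_\Q$ for which $(\gamma\psi)_\ell$ has trivial reduction. By (\ref{REQ}), $\Sigma_\ell$ has Haar measure $r_\ell(\WW)/\#\WW$.

Step 1: Let $\gamma \in \Sigma_\ell$. The values of $\mu_{\gamma\xi,\ell}$ are products of values of $(\gamma\psi)_\ell$. So by (\ref{ETAEQ}), the character $\chi_\ell \cdot \gamma\eta$ of $\G_{L^+}$ has trivial reduction. In particular $\ker \eta = \ker \gamma\eta$ fixes $\zeta_\ell$. The fixed field of $\ker \eta$ has degree $mw[F:\Q]$ and contains $\zeta_\ell$ for every $\ell \in S$. Since $[F:\Q]$ is odd,
\begin{equation}
\label{DIVEQ}
\prod_{\ell \in S} n_\ell \ \Big| \ mw.
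\end{equation}
If $\eta = \epsilon$, this field also contains $\zeta_4$, and then $2\prod_{\ell \in S} n_\ell \mid mw$.

Step 2: Reduction at $\ell$ is injective on roots of unity of $2$-power order. By Step 1, the character $\gamma\eta$ is therefore the same for all $\gamma \in \Sigma_\ell$. So $\Sigma_\ell$ lies in one coset of $\G_{\Q(\zeta_w)}$ and has measure at most $2/w$. This gives
\begin{equation}
\label{COUNTEQ}
r_\ell(\WW) \leq \frac{2 \, \#\WW}{w} = \frac{\dim \WW}{mw}.
\end{equation}

Step 3: Each $n_\ell$ is at least $2$, so $\sum_{\ell \in S} n_\ell \leq \prod_{\ell \in S} n_\ell$. Hence
\[ \sum_{\ell \in S} n_\ell \, r_\ell(\WW) \leq \frac{\prod_{\ell \in S} n_\ell}{mw} \dim \WW, \]
and both parts follow from Step 1.
\end{proof}

\subsection{Regular Summands: Points of $2$-Power Order}

We will use the fact that $v_2(\zeta-1) \leq 1$ for every root of unity $\zeta \neq 1$.

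\begin{prop}
\label{TWOPROP} \mbox{} \\
a) We have $f(W) \leq \dim W$. \\
b) If $\eta \neq \epsilon$, then $f(W) \leq \frac{1}{2} \dim W$.
\end{prop}
\begin{proof}
a) Since $[F:\Q]$ is odd, $\chi_2(\G_F) = \Z_2^\times$. Choose $\sigma \in \G_F$ with $\chi_2(\sigma) = 5$, and let $G$ be the closed subgroup generated by $\sigma$ and $c$. Fix $y \in Y$, and let $U \subset W_2$ be the sum of the lines in its $G$-orbit. Then $\dim U = 2t$, where $t$ is the least positive integer such that $\sigma^t$ preserves $\{y,\overline{y}\}$. Note that $t$ is a power of $2$. By Lemma \ref{FLEMMA}a) and b), it suffices to show that $f(G,U) \leq 2t$.

Put $u = \mu_{y,2}(\sigma^t)$. This is $5^t$ times a root of unity, so
\begin{equation}
\label{UEQ}
v_2(u-1) \leq v_2(5^t-1) = 2 + \log_2 t.
\end{equation}

Case 1: Suppose $\sigma^t$ interchanges $y$ and $\overline{y}$. Then $\sigma$ permutes the $2t$ lines cyclically, and $\det(\sigma-1) = 1-u$. By Lemma \ref{FLEMMA}c), $f(G,U) \leq 2 + \log_2 t \leq 2t$. In the remaining cases $\sigma^t$ fixes $y$.

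Case 2: Suppose $t = 1$. Then $c\sigma$ interchanges the two lines, and (\ref{DETEQ}) gives $\det(c\sigma-1) = 1-u$. So $f(G,U) \leq 2$.

Case 3: Suppose $t \geq 4$. Then $\sigma$ permutes the lines in two $t$-cycles, which are interchanged by $c$. Write $U = U' \oplus U''$ accordingly, and let $G_1 \subset G$ be the stabilizer of $U'$. The element $\sigma^t$ acts on $U'$ and $U''$ by scalars $\theta'$ and $\theta''$ with $\theta'\theta'' = u$. Both $\sigma$ and $c\sigma c$ lie in $G_1$, and
\[ \det(1-\sigma \mid U') = 1-\theta', \qquad \det(1-c\sigma c \mid U') = 1-\theta''. \]
One of these has valuation at most $v_2(u-1)$. So $f(G_1,U') \leq 2 + \log_2 t$, and likewise for $U''$. Thus $f(G,U) \leq 4 + 2\log_2 t \leq 2t$.

Case 4: Suppose $t = 2$. Choose vectors $e_1$, $e_2$, $e_1' = ce_1$, $e_2' = ce_2$ spanning the four lines, with
\[ \sigma e_1 = a_1e_2, \qquad \sigma e_2 = a_2e_1, \qquad \sigma e_1' = b_1e_2', \qquad \sigma e_2' = b_2e_1'. \]
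Then $u = a_1a_2b_1b_2$, and
\[ \det(\sigma-1) = (1-a_1a_2)(1-b_1b_2), \qquad \det(c\sigma-1) = (1-a_1b_2)(1-a_2b_1). \]
As $c-1$ has rank $2$, the polynomial $Q(z) = \det(\sigma - 1 + z(c-1))$ has degree at most $2$. Using the basis $e_i \pm e_i'$, we find that its coefficient of $z^2$ is
\[ q = 4 - (a_1+b_1)(a_2+b_2). \]
Expanding gives
\[ \det(\sigma-1) + \det(c\sigma-1) - q = 2(u-1), \]
and the right hand side has valuation at most $4$ by (\ref{UEQ}). By interpolation, $q$ is an $\OO$-linear combination of the values of $Q$ at three elements of $\OO$ with distinct reductions. So some element of the augmentation ideal has determinant of valuation at most $4$. Hence $f(G,U) \leq 4$.

b) We have $\mu_{\xi,2} = (\chi_2\epsilon)(\epsilon\eta)$. The first factor is congruent to $1$ modulo $4$, and the second is nontrivial of finite order. So $v_2(1-\mu_{\xi,2}(\tau)) \leq 1$ for some $\tau \in \G_{L^+}$. Since $\mu_{\xi,2}(c) = 1$, we may replace $\tau$ by $c\tau$ if necessary and assume $\tau \notin \G_L$. By (\ref{DETEQ}) and Lemma \ref{FLEMMA}c),
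\[ f(\G_{L^+}, \Ind_{\G_L}^{\G_{L^+}} \psi_2) \leq 1. \]
Lemma \ref{FLEMMA}d) now gives $f(W) \leq m$.
\end{proof}

\section{The Odd Degree Theorem}

\subsection{Proof of the Inequalities}

We prove Theorem \ref{ODDTHM}a). Replace $F$ by the fixed field of a Sylow $2$-subgroup of $\Gal(F'/F)$. The degree stays odd, and $s(T)$ and $a(T)$ do not decrease. So we are in the situation of \S 3. The condition $\eta = \epsilon$ is constant on a $\G_\Q$-orbit. Propositions \ref{IRREGPROP}, \ref{ODDPROP} and \ref{TWOPROP} therefore give the following upper bounds.
\[ \begin{array}{c|c|c}
\WW & s(\WW)/\dim \WW & f(\WW)/\dim \WW \\ \hline
\text{irregular} & 0 & 1 \\
\text{regular, } \eta = \epsilon & 1/2 & 1 \\
\text{regular, } \eta \neq \epsilon & 1 & 1/2
\end{array} \]
Each entry is at most $1$, and each row sums to at most $3/2$. The three inequalities now follow from (\ref{SUMEQ}). \qed

\subsection{Descent to a Sylow Field}

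Fix a Sylow $2$-subgroup $\Gamma$ of $\G_\Q$, and let $\Omega$ be its fixed field. Every number field inside $\Omega$ has odd degree.

Let $\ell$ be an odd prime, put $n = n_\ell$, and let $K$ be the subfield of $\Q(\zeta_\ell)$ of degree $n$. Since $[\Q(\zeta_\ell):K]$ is odd, $K$ is a CM field. Let $K^+$ be its maximal real subfield, and let $\fl$ be the prime of $K$ above $\ell$, so $\fl^n = \ell\OO_K$. Fix a CM type $\Phi \subset \Gal(K/\Q)$. Every nontrivial subgroup of $\Gal(K/\Q)$ contains complex conjugation, so $\Phi$ has trivial stabilizer. Thus for each fractional ideal $\fa$, the abelian variety $B_\fa = \C^\Phi/\Phi(\fa)$ is simple of dimension $n/2$, with endomorphism ring $\OO_K$. It has a model over $\OQ$, and its isomorphism class corresponds to the ideal class of $\fa$. For $\ell \equiv 3 \pmod 4$, these are geometrically the elliptic curves studied by Gross \cite{Gross} and used in \cite[\S 5]{BCS}.

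Let $\YY$ be the set of $\OQ$-isomorphism classes of principally polarized abelian varieties $(B,\lambda)$ such that $B$ is isomorphic to some $B_\fa$.

\begin{lemma}
\label{ODDSETLEMMA}
The set $\YY$ is stable under $\G_\Q$ and has odd cardinality.
\end{lemma}
\begin{proof}
Since $K/\Q$ is abelian, a Galois conjugate of $B_\fa$ again has type $\Phi$ once its $\OO_K$-action is composed with an automorphism of $K$. This gives the stability.

Next we recall a classical parity argument (cf.\ \cite{Iwasawa}). The maximal pro-$2$ extension of $\Q$ unramified outside $\{\ell,\infty\}$ has maximal abelian subextension $K$. A pro-$2$ group with cyclic abelianization is cyclic, so this extension is $K$ itself. It contains the Hilbert $2$-class field of $K$ and the narrow Hilbert $2$-class field of $K^+$. As $K/K^+$ is ramified at $\fl$, both the class number of $K$ and the narrow class number of $K^+$ are odd. In particular $K^+$ has units of every signature, and its totally positive units are squares.

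The element $\pi = N_{\Q(\zeta_\ell)/K}(\zeta_\ell - \zeta_\ell^{-1})$ generates $\fl$ and satisfies $\overline{\pi} = -\pi$. The different of $K$ is $(\pi^{n-1})$, and $n-1$ is odd. By \cite[\S 14]{Shimura}, the principal polarizations of $B_\fa$ are given by the Riemann forms
\[ \operatorname{Tr}_{K/\Q}(\alpha^{-1}\pi^{1-n} x \overline{y}), \]
where $\alpha \in K^+$ generates $\fa\overline{\fa}$ and has a prescribed signature. Multiplying by a unit adjusts the signature, so such an $\alpha$ exists iff $\fa\overline{\fa}$ is generated by an element of $K^+$. Any two choices differ by $u^2 = u\overline{u}$ for a unit $u$ of $K^+$, so they give isomorphic polarized varieties. Thus $\YY$ is in bijection with a subgroup of the class group of $K$.
\end{proof}

\begin{prop}
\label{BLOCKPROP}
There is a CM abelian variety $(B_\ell)_{/\Omega}$ of dimension $n_\ell/2$ with $B_\ell(\Omega)[\ell^\infty] \cong \Q_\ell/\Z_\ell$ and $B_\ell(\Omega)[2] \neq 0$.
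\end{prop}
\begin{proof}
Step 1: By Lemma \ref{ODDSETLEMMA}, the pro-$2$ group $\Gamma$ fixes some $(B,\lambda) \in \YY$. The semilinear automorphisms of $(B,\lambda)$ lying over elements of $\Gamma$ form a profinite group. It is an extension of $\Gamma$ by the automorphism group of $(B,\lambda)$, which is the group of roots of unity of $K$. A Sylow $2$-subgroup $\widetilde{\Gamma}$ then fits into an exact sequence
\[ 1 \ra \{\pm 1\} \ra \widetilde{\Gamma} \ra \Gamma \ra 1. \]
It acts continuously on $\Lambda = T_\ell B$, compatibly with the Weil pairing of $\lambda$.

Suppose $\widetilde{\sigma} \in \widetilde{\Gamma}$ lies over $\sigma$ and acts on $\End B = \OO_K$ by $\sigma' \in \Gal(K/\Q)$. Its semilinear action on the tangent space shows that $\sigma\Phi\sigma'^{-1} = \Phi$. Since $\Phi$ has trivial stabilizer, $\sigma' = \sigma|_K$.

Step 2: Let $\nu: \Gamma \ra \F_\ell^\times$ give the action on $\fl/\fl^2$. The group $\Gamma$ surjects onto $\Gal(K/\Q)$, and $\ell$ is totally and tamely ramified in $K$. So $\nu$ is a faithful character of $\Gal(K/\Q)$. The restriction to $\Gamma$ of the mod $\ell$ cyclotomic character $\omega$ is another one, so it is an odd power of $\nu$.

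The $\OO_K \otimes \Z_\ell$-module $\Lambda$ is free of rank one. Let $\kappa: \widetilde{\Gamma} \ra \F_\ell^\times$ give the action on $\Lambda/\fl\Lambda$. By Step 1, the action on $\fl^i\Lambda/\fl^{i+1}\Lambda$ is given by $\kappa\nu^i$. The Rosati involution is complex conjugation, so the Weil pairing on $B[\ell]$ induces a perfect pairing between $\Lambda/\fl\Lambda$ and $\fl^{n-1}\Lambda/\fl^n\Lambda$. Therefore
\[ \kappa^2\nu^{n-1} = \omega. \]
Since $n-1$ is odd, $\kappa^2 = \nu^{2j}$ for some $j \in \Z$.

Step 3: The character $\kappa\nu^{-j}$ takes values in $\{\pm 1\}$ and sends $-1 \in \widetilde{\Gamma}$ to $-1$. Its kernel therefore maps isomorphically onto $\Gamma$. This is a continuous descent datum on $(B,\lambda)$, so it defines a model $B_\ell$ over $\Omega$. The composition factors of the $\Gamma$-module $B_\ell[\ell]$ are $\nu^j,\ldots,\nu^{j+n-1}$, and exactly one of them is trivial. Taking $\Gamma$-invariants is exact on finite modules of $\ell$-power order. So $B_\ell(\Omega)[\ell^e]$ has order $\ell^e$ for every $e$, which gives the first assertion. Finally, a pro-$2$ group acting on a nonzero finite $\F_2$-vector space fixes a nonzero vector.
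\end{proof}

\subsection{Existence of Odd Degree Torsion}

\begin{lemma}
\label{EXACTLEMMA}
Let $e \in \Z^+$. Let $F \subset \Omega$ be a number field over which $B_\ell$ has a model with a rational point of order $2\ell^e$. Then some abelian variety $F$-isogenous to this model has torsion subgroup of even order with odd part $\Z/\ell^e\Z$.
\end{lemma}
\begin{proof}
Let $B^{(0)}$ be the given model, and put $B^{(i+1)} = B^{(i)}/B^{(i)}(F)[\ell]$. These varieties have dimension $n_\ell/2$. By Theorem \ref{ODDTHM}a), each $B^{(i)}(F)[\ell^\infty]$ is cyclic, and $B^{(0)}(F)$ has no point of odd prime order other than $\ell$. The prime-to-$\ell$ torsion does not depend on $i$. Each isogeny has degree at most $\ell$, so $\# B^{(i)}(F)[\ell^\infty]$ drops by at most a factor of $\ell$ at each step. It is therefore enough to show that this order eventually equals $1$, since it must then pass through $\ell^e$.

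Suppose it never does. Then the kernel of $B^{(0)} \ra B^{(i)}$ is a $\G_F$-module of order $\ell^i$ with trivial composition factors. The pro-$2$ group $\Gamma$ acts trivially on it, so the union of these kernels is $B_\ell(\Omega)[\ell^\infty]$. We obtain a $\G_F$-stable line in the $\ell$-adic Tate module. The corresponding $\xi \in X$ satisfies $\xi^c = \xi$, contradicting Lemma \ref{CLEMMA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ODDTHM}b)]
Write $H = \bigoplus_{i=1}^{r(H)} \Z/\ell_i^{e_i}\Z$ with all $e_i \geq 1$. By Proposition \ref{BLOCKPROP}, there is one number field $F \subset \Omega$ over which every $B_{\ell_i}$ has a model with a point of order $2\ell_i^{e_i}$. Let $(A_i)_{/F}$ be the varieties given by Lemma \ref{EXACTLEMMA}. Their dimensions sum to $s(H)/2$.

The CM elliptic curve $E: y^2 = x^3-x$ has full rational $2$-torsion. By the third inequality of Theorem \ref{ODDTHM}a), $E(F)$ has no odd torsion. So
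\[ A = E^{g - s(H)/2} \times \prod_i A_i \]
has dimension $g$, and the odd part of $T = A(F)[\tors]$ is isomorphic to $H$. Moreover $a(T) \geq 2g - s(H) + r(H)$.
\end{proof}

\section{Restricted Degrees}

\subsection{The Shifted Prime Degree Theorem}

The argument of \cite{BCS} uses the finiteness of the set of imaginary quadratic fields of given class number. We use the following result in its place.

\begin{thm}[Orr-Skorobogatov {\cite[Theorem A]{OS}}]
\label{OSTHM}
The CM abelian varieties of a given dimension that have a model over a number field of a given degree fall into finitely many $\OQ$-isomorphism classes.
\end{thm}

\begin{proof}[Proof of Theorem \ref{PRIMETHM}]
If $d$ is odd and $p = 2$, the degree is fixed and the torsion is bounded by \cite{Silverberg88} (see also \cite{CMP}). So we may assume that $F$ contains no CM field. Let $N$ be the exponent of $A(F)[\tors]$, and put
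\[ D = d \cdot (2g)! \cdot (\# \GL_{2g}(\F_3))^2. \]
By Lemma \ref{CYCLEMMA} and Fact \ref{FACT1}a), we have $\zeta_N \in F'$ and
\[ \varphi(N) \mid dp\,[F':F] \mid Dp. \]
We will show that $p \nmid \varphi(N)$ when $p$ is large in terms of $g$ and $d$. This proves b). It also bounds $\varphi(N)$ for all $p$, and a) follows because $\# A(F)[\tors] \leq N^{2g}$.

Step 1: Suppose $p > D+1$ and $p \mid \varphi(N)$. Since $p-1 \nmid D$, we have $p^2 \nmid N$. So some prime $\ell \equiv 1 \pmod p$ divides $N$, and some $\xi \in X$ is such that $\xi_\ell$ has trivial reduction. Let $B_{/F'}$ and $K$ be attached to $\xi$ as in Fact \ref{FACT1}c). After an $F'$-isogeny we may assume $\End B \cong \OO_K$. Let $\widetilde{K}$ be the Galois closure of $K$, and put
\[ L = F'\widetilde{K}(B[3]). \]
Then $[L:\Q] \mid Dp$ and $\zeta_\ell \in L$.

Step 2: We show that $K$ lies in a finite set. Fix a polarization of $B$ over $F'$. Let $M \subset L$ be the field of moduli over $\widetilde{K}$ of $B$ together with its $\OO_K$-action, this polarization and a basis of $B[3]$. This structure has no nontrivial automorphisms, so it has a model over $M$. By the main theorem of complex multiplication \cite[Theorem 18.6]{Shimura}, $M/\widetilde{K}$ is abelian, and unit ideles with trivial components above $3$ act trivially on it. Thus $M/\widetilde{K}$ is unramified outside $3$.

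Since $p \nmid [\widetilde{K}:\Q]$, the extension $\widetilde{K}(\zeta_\ell)/\widetilde{K}$ has a subextension of degree $p$ that is ramified above $\ell$. If $p$ divided $[M:\widetilde{K}]$, then $L$ would contain a second cyclic extension of $\widetilde{K}$ of degree $p$, unramified above $\ell$. This would force $p^2 \mid Dp$, which is false. Hence $[M:\Q] \mid D$. By Theorem \ref{OSTHM}, $K$ lies in a finite set depending only on $g$ and $d$.

Step 3: The infinity type of $\xi \circ N_{L/F'}$ is pulled back from a CM type $\Psi$ of $\widetilde{K}$. Every CM type is the infinity type of a Hecke character. For each of the finitely many possible pairs $(K,\Psi)$, fix a Hecke character $\xi'$ of $\widetilde{K}$ of infinity type $\Psi$. Since $\ell > p$, we may assume that $\ell$ is unramified in $\widetilde{K}$ and prime to the conductor of $\xi'$. The character
\[ (\xi' \circ N_{L/\widetilde{K}})/(\xi \circ N_{L/F'}) \]
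has finite order and takes values in one of finitely many number fields. So its order divides an integer $e$ depending only on $g$ and $d$.

Let $\theta, \omega: \G_{\widetilde{K}} \ra \overline{\F}_\ell^\times$ be the reductions of $\xi'_\ell$ and $\chi_\ell$. Both $\theta^e$ and $\omega$ are trivial on $\G_L$. The characters with this property form a group of order at most $[L:\widetilde{K}] \leq Dp$, and $\omega$ has order $\ell-1 \geq p$. So $\theta^b$ is a power of $\omega$ for some $1 \leq b \leq De$. Conjugation by a complex conjugation $c \in \G_\Q$ fixes $\omega$, so
\begin{equation}
\label{ANTIEQ}
(\theta/\theta^c)^b = 1.
\end{equation}

Step 4: Every exponent in the infinity type of $\xi'/\xi'^c$ is $\pm 1$. Let $\pp$ be a prime of $\widetilde{K}$ above $\ell$, of residue degree $t$. By class field theory, the restriction of $\theta/\theta^c$ to the inertia group at $\pp$ corresponds to the character $x \mapsto x^h$ of $\F_{\ell^t}^\times$, where $h = \sum_{j=0}^{t-1} \pm \ell^j$ for some choice of signs. By (\ref{ANTIEQ}) we have $\ell^t - 1 \mid bh$. But $h \equiv \pm 1 \pmod \ell$, so for $p > De$,
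\[ 0 < |bh| \leq De \, \frac{\ell^t-1}{\ell-1} < \ell^t - 1. \]
This is a contradiction.
\end{proof}

\subsection{Fields of Prime Squared Degree}

\begin{proof}[Proof of Proposition \ref{SQUAREPROP}]
The prime $\ell = 2p+1$ is congruent to $3$ modulo $8$, so it splits in $\Q(\sqrt{-2})$. Let $E_{/\Q}$ be an elliptic curve with CM by $\Z[\sqrt{-2}]$ and good reduction away from $2$. Choose a basis $e_1,e_2$ of $E[\ell]$ consisting of eigenvectors for $\sqrt{-2}$. As $E$ is ordinary at $\ell$, the inertia groups at the two primes above $\ell$ act through $\operatorname{diag}(\F_\ell^\times,1)$ and $\operatorname{diag}(1,\F_\ell^\times)$. Complex conjugation interchanges the two eigenlines. So the mod $\ell$ Galois image is the full group of monomial matrices, of order $8p^2$.

Let $F$ be the fixed field of the subgroup of signed permutation matrices, so $[F:\Q] = p^2$. Those signed permutation matrices that preserve $\{\pm(e_1+e_2)\}$ form a subgroup of index $2$, with fixed field $F_1$. Then $\G_{F_1}$ acts on $e_1+e_2$ through a quadratic character, and the corresponding twist $E'_{/F_1}$ has a rational point of order $\ell$. The Weil restriction $A = \operatorname{Res}_{F_1/F} E'$ is a CM abelian surface with $A(F) = E'(F_1)$.
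\end{proof}

\end{document}
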